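\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cW}{\mathcal{W}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ER}{Erd\H{o}s-R\'enyi }

\begin{document}

\title{The exact rate of the central limit theorem for the giant component}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, up to a constant factor, the Kolmogorov distance between the size of the largest component of the \ER graph and its normal approximation, for all $n$ and all supercritical edge probabilities. The same two-sided bound holds for every inhomogeneous random graph with no exceptionally likely edges and no sparse cuts. In particular, the CLT for these graphs holds all the way down to the critical window. The proof combines a variant of the moment-generating formula of \cite{rath} with Stein's method.
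\end{abstract}

\section{Introduction}

Let $V=\{1,\dots,n\}$, $n\ge2$, and let $W=(w_{vy})_{v,y\in V}$ be a symmetric non-negative matrix. In the random graph $G=G_W$, distinct vertices $v,y$ are joined with probability $1-e^{-w_{vy}}$, independently for different pairs. The choice $w_{vy}\equiv t/n$ gives the \ER graph with $p=1-e^{-t/n}$.

We identify components with their vertex sets. We write $\C(v)$ for the component of $v$ and $\C_{max}$ for the largest component, with ties broken by any fixed rule. For $S,A\subseteq V$ let $w(S,A)=\sum_{v\in S,y\in A}w_{vy}$ and
\[
\nu(A)=\P[\,A\text{ is a component of }G\,].
\]
If $v\notin A$, then $B_v=B_v(A)$ denotes the component of $v$ in the induced graph $G[V\setminus A]$. We call $v$ \emph{central} if every component of $G[\C(v)\setminus\{v\}]$ has at most $|\C(v)|/2$ vertices.

Our starting point is a pair of exact formulas.

\begin{prop}\label{prop}
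\begin{enumerate}[(i)]
\item For any $o\in V$ and $S\subseteq V\setminus\{o\}$ we have
\begin{equation}\label{mgf}
\E\big[\,e^{w(S,\C(o))};\ S\cap\C(o)=\emptyset\,\big]=1.
\end{equation}
\item Each component has at most two central vertices. For any $v\in V$ and any function $F$ on subsets of $V$ we have
\begin{equation}\label{switch}
\E\big[F(\C(v));\ v\text{ not central}\big]
=\sum_{A\not\ni v}\nu(A)\big(e^{w(v,A)}-1\big)\,\E\big[F(A\cup B_v);\ |B_v|<|A|\big].
\end{equation}
\end{enumerate}
\end{prop}

We prove Proposition \ref{prop} in Section \ref{sec_prop}.

\begin{remark}
Part (i) is not new. For constant $W$ it is the case $j=-|S|$ of \cite[Proposition 1.1]{rath}, and a block model version appears in \cite[Remark 2.2]{rath}. It is also a form of the final size equations for epidemics \cite{ball}, and the corresponding martingale is used in \cite{ma_sun}. Part (ii) comes from the same change of measure. Its advantage is that it needs no root vertex, so it can be applied to the giant directly.
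\end{remark}

Let $t$ be the largest eigenvalue of $W$. Given $K\ge1$, we call $W$ \emph{$K$-admissible} if $t>1$ and
\begin{equation}\label{adm}
w_{vy}\le\frac{Kt}{n}\quad(v,y\in V),\qquad
w(S,V\setminus S)\ge\frac{t\,|S|\,(n-|S|)}{Kn}\quad(S\subseteq V).
\end{equation}
The supercritical \ER graph is $1$-admissible. Condition \eqref{adm} also covers matrices with comparable entries, irreducible stochastic block models with comparable block sizes and comparable non-zero weights, and percolation on dense graphs without sparse cuts. We do not assume that $W$ converges to a kernel, that $t$ is bounded, or that $t$ stays away from $1$.

Products and functions of vectors are taken coordinatewise. Let $\theta\in(0,1)^V$ be the positive solution of $\theta=1-e^{-W\theta}$ and let $D=\mathrm{diag}(1-\theta)$. Define
\begin{gather}
u=(I-WD)^{-1}\one,\qquad \mu=\sum_v\theta_v,\qquad \sigma^2=\sum_vu_v^2\,\theta_v(1-\theta_v),\label{params}\\
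\eps=\min\{t-1,1\},\qquad N=n-\mu,\qquad \delta=\frac{1}{\sqrt{\eps^3N}}.\label{delta}
\end{gather}
With $\Phi$ denoting the standard normal c.d.f., we study
\[
d(W)=\sup_{z\in\R}\left|\,\P\left[\frac{|\C_{max}|-\mu}{\sigma}\le z\right]-\Phi(z)\right|.
\]

\begin{theorem}\label{thm_upper}
For each $K$ there is $C<\infty$ such that every $K$-admissible $W$ satisfies $d(W)\le C\min\{1,\delta\}$.
\end{theorem}

This bound is sharp for each individual matrix.

\begin{theorem}\label{thm_lower}
For each $K$ there is $c>0$ such that every $K$-admissible $W$ satisfies $d(W)\ge c\min\{1,\delta\}$.
\end{theorem}

We prove Theorem \ref{thm_upper} in Section \ref{sec_upper} and Theorem \ref{thm_lower} in Section \ref{sec_lower}. Together they show that a sequence of $K$-admissible matrices satisfies the CLT with parameters \eqref{params} if and only if $\eps^3N\to\infty$.

For the \ER graph $\theta$ is a constant and $t(1-\theta)<1$. Hence $1-\theta=e^{-t\theta}$ lies between $e^{-t}$ and $e^{1-t}$, and we obtain the following quantitative form of \cite[Theorem 1.6]{rath}.

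\begin{corollary}\label{cor}
Let $n\ge2$, $t>1$ and $p=1-e^{-t/n}$. Put $\sigma^2=\frac{n\theta(1-\theta)}{(1-t(1-\theta))^2}$. In the \ER graph, the ratio of
\[
\sup_z\left|\,\P\left[\frac{|\C_{max}|-\theta n}{\sigma}\le z\right]-\Phi(z)\right|
\qquad\text{to}\qquad
\min\left\{1,\ \frac1{\sqrt{(t-1)^3n}}+\frac1{\sqrt{ne^{-t}}}\right\}
\]
lies between two positive universal constants.
\end{corollary}

\begin{remark}
\begin{enumerate}[(i)]
\item For the \ER graph with fixed $t>1$ the CLT is due to Stepanov \cite{stepanov}; see also \cite{martin_lof,pittel,rath}. Pittel and Wormald \cite{pw} extended it to $t\to1$ with $(t-1)^3n\to\infty$, and a martingale proof is given in \cite{br}. The enumerative results of \cite{bcm,pw} also yield local estimates. We are not aware of an earlier determination of the order of the Kolmogorov distance throughout the supercritical range.
\item For inhomogeneous graphs the law of large numbers is in \cite{bjr}. The CLT is known for finitely many types \cite{neal,clancy,bbs}, for rank one kernels \cite{clancy2}, and for countably many types or smooth kernels \cite{ma_sun}. These results concern a fixed supercritical limit and give no rate. To our knowledge, the barely supercritical CLT contained in Theorem \ref{thm_upper} is new even for general two-type block models. On the other hand, those papers obtain vector or process limits, and \cite{clancy2} allows unbounded weights; we treat neither.
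\item Stein's method was applied to the strictly supercritical giant in \cite{bck}, by counting small components as in \cite{bkr}. We instead use \eqref{switch} in the manner of a size-bias coupling, together with the concentration inequality approach described in \cite{cgs}.
\item If $t$ stays away from $1$, then $\delta$ is of order $1/\sigma$, and Theorem \ref{thm_lower} only reflects that $|\C_{max}|$ is an integer. If $t\to1$, then $\delta\gg1/\sigma$, and the lower bound comes from a correction term which has the same form for all admissible matrices, see \eqref{final}. We do not determine the best constants.
\end{enumerate}
\end{remark}

From now on $c$, $C$ and the constants implicit in $\O$, $\lesssim$, $\gtrsim$ and $\asymp$ depend only on $K$. For vectors we write $\ip ab=\sum_va_vb_v$, $\bar a=\frac1n\sum_va_v$ and $\|a\|=(\frac1n\sum_va_v^2)^{1/2}$. Note that
\begin{equation}\label{smooth}
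\|Wa\|_\infty\le Kt\,\|a\|.
\end{equation}
For a family $\mathcal A$ of sets we write $\nu(F;\mathcal A)=\sum_{A\in\mathcal A}\nu(A)F(A)$ and $\nu(\mathcal A)=\nu(1;\mathcal A)$. We write $\nu(F)$ if the sum is over all non-empty sets.

\section{Proof of Proposition \ref{prop}}\label{sec_prop}

We have $\nu(A)=\P[G[A]\text{ is connected}]\,e^{-w(A,V\setminus A)}$. Therefore, if $A\cap S=\emptyset$, then
\begin{equation}\label{change}
\nu(A)\,e^{w(S,A)}=\P[\,A\text{ is a component of }G[V\setminus S]\,].
\end{equation}
Summing over the sets $A\subseteq V\setminus S$ that contain $o$ gives \eqref{mgf}.

A central vertex is a centroid of every spanning tree of its component, and a tree has at most two centroids.

For $A\not\ni v$, let $E_A$ be the event that $A$ is a component of $G[V\setminus\{v\}]$ and $v$ has a neighbour in $A$. By \eqref{change} we have $\P[E_A]=\nu(A)(e^{w(v,A)}-1)$. The event $E_A$ is independent of $G[V\setminus A]$, and on $E_A$ we have $\C(v)=A\cup B_v$. Finally, the event that $v$ is not central is the disjoint union of the events $E_A\cap\{|B_v|<|A|\}$. This proves \eqref{switch}. \qed

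\section{Proof of Theorem \ref{thm_upper}}\label{sec_upper}

We will deduce Theorem \ref{thm_upper} from four lemmas, which we prove in Sections \ref{ss_basic}--\ref{ss_stein}. The idea is that \eqref{switch} is an approximate Stein equation for the size of the giant. Its coefficients are susceptibilities of the subcritical graph outside the giant, and these can be computed from \eqref{mgf}.

We fix a sufficiently large $\Lambda=\Lambda(K)\ge2$ and distinguish \emph{Case I}, $t\le\Lambda$, from \emph{Case II}, $t>\Lambda$. Let $s=W\theta$, so that $1-\theta=e^{-s}$.

\begin{lemma}\label{lem_basic}
Uniformly in $v$ we have $\theta_v\asymp\eps$ and $u_v\asymp1/\eps$. Moreover $N\lesssim ne^{-t/(4K)}$, and $N\asymp n$ in Case I. For all $k>0$,
\begin{equation}\label{bp}
\E\min\{|\C(v)|,k\}\lesssim\eps k+1/\eps.
\end{equation}
\end{lemma}

We will use the following consequences without further comment:
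\[
t^2N\lesssim n,\qquad\mu\asymp\eps n,\qquad\sigma^2\asymp N/\eps,\qquad\sigma\delta\asymp\eps^{-2},\qquad\sigma/\mu\asymp\delta N/n.
\]
Since $d(W)\le1$, we may assume that $\delta\le\delta_0$ for a small $\delta_0=\delta_0(K)$. We do so everywhere in this section except in Lemma \ref{lem_basic}.

To a set $A\subseteq V$ we associate $U=V\setminus A$, the vectors
\[
x=W\one_A,\quad q=1-e^{-x},\quad\xi=\one_A-q,\quad h=uq,\quad\eta=W(\one_A-\theta),\quad\hat\eta=W\big(u(\one_A-\theta)\big),
\]
and the numbers
\[
X=\frac{|A|-\mu}\sigma,\qquad Q=\sum_vu_v(1-\theta_v)(e^{-\eta_v}-1+\eta_v)\ge0,\qquad\tau=Kt\|\hat\eta\|.
\]
Note that $\eta=x-s$, so $\xi=\one_A-\theta-D\eta+D(e^{-\eta}-1+\eta)$. Since $WDu=u-\one$, this gives
\begin{equation}\label{linear}
\ip u\xi=\sigma X+Q.
\end{equation}

\begin{lemma}\label{lem_apriori}
There is $\kappa\asymp1$ with $6\kappa\eps n\le\mu$ such that the family $\cL=\{A:|A|\ge\kappa\eps n\}$ of \emph{large} sets satisfies
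\begin{gather}
1-C\delta\le\nu(\cL)\le C,\label{mass}\\
\nu\big(\ip b{\one_A-\theta}^2;\cL\big)\lesssim\sigma^2\quad\text{for every fixed $b$ with }\|b\|_\infty\le1,\label{var}\\
\nu(Q;\cL)\lesssim\eps^{-2}.\label{Qbound}
\end{gather}
\end{lemma}

Applying \eqref{var} to $\one$, to the rows of $W$ and to their products with $u$, we obtain
\begin{equation}\label{var2}
\nu(X^2;\cL)\lesssim1,\qquad\nu(\eta_v^2+\eps^2\hat\eta_v^2;\cL)\lesssim(t\sigma/n)^2,\qquad\nu(\tau^2;\cL)\lesssim\delta^2.
\end{equation}
We define the family of \emph{good} sets by
\[
\cG=\big\{A:\ \big||A|-\mu\big|\le\tfrac12\min\{\mu,N\},\ \ \tau\le\tfrac12\big\}\subseteq\cL .
\]
A good set has $|U|\le2N$ and $0\le h\lesssim1$. By \eqref{var2} and Chebyshev's inequality,
\begin{equation}\label{bad}
\nu(\cL\setminus\cG)\lesssim\delta^2.
\end{equation}

Given $A$, let $W_U$ be the restriction of $W$ to $U\times U$. Let $T$ be the symmetric $U\times U$ matrix with entries $T_{vz}=\P[z\in B_v]$, and let $\chi=T\one$, so that $\chi_v=\E|B_v|$. Put $\tilde u=u-\hat\eta$ and $\gamma=W(\one_U\hat\eta)$. By \eqref{smooth} we have $\|\gamma\|_\infty\le\tau$.

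\begin{lemma}\label{lem_sub}
Let $A\in\cG$. Then $1\le\tilde u\lesssim1/\eps$ and $\tilde u-W_U\tilde u=\one+\gamma$ on $U$. Moreover,
\begin{gather}
\E|B_v|^j\lesssim\eps^{1-2j}\qquad(v\in U,\ 1\le j\le4),\label{moments}\\
T=I+TW_U+R,\quad\text{where the row and column sums of }(|R_{vz}|)\text{ are }\O(\delta^2),\label{resolvent}\\
\chi=u-\hat\eta-T\gamma+\O(\delta^2/\eps)\quad\text{on }U.\label{chi}
\end{gather}
\end{lemma}

\begin{lemma}\label{lem_stein}
Let $X$ be a random variable and $k\ge0$ a random function on $[0,\infty)$, defined on the same probability space, and put $m=\int_0^\infty k(r)\,\mathrm dr$. Let $\delta\le1$. Assume that $m\lesssim1$ and $\int_0^\infty r^2k(r)\,\mathrm dr\lesssim\delta^2$ almost surely, that $\E|X|\lesssim1$ and $\E|m-1|\lesssim\delta$, and that
\begin{equation}\label{stein_eq}
\Big|\,\E[Xf(X)]-\E\int_0^\infty f'(X+r)k(r)\,\mathrm dr\Big|\lesssim\delta
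\end{equation}
for all $1$-Lipschitz $f$ with $|f|\le1$. Then $\sup_z|\P[X\le z]-\Phi(z)|\lesssim\delta$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm_upper}]
Let $A\in\cG$. Given that $A$ is a component, the probability that another component has at least $|A|$ vertices is at most $\sum_{v\in U}\chi_v/|A|^2\lesssim\delta^2$. Hence
\begin{equation}\label{max}
(1-C\delta^2)\,\nu(A)\le\P[\C_{max}=A]\le\nu(A),\qquad A\in\cG.
\end{equation}
Together with \eqref{mass} and \eqref{bad}, this shows that $\nu(\cG)=1+\O(\delta)$. It also shows that the law of $\C_{max}$ is within total variation distance $\O(\delta)$ of the probability measure $\nu(\cdot\cap\cG)/\nu(\cG)$. Thus it is enough to check the assumptions of Lemma \ref{lem_stein} under this measure, with
\[
k(r)=\frac1\sigma\sum_{v\in U}h_v\,\P[|B_v|>\sigma r],\qquad m=\frac1{\sigma^2}\sum_{v\in U}h_v\chi_v.
\]
By \eqref{moments} we have $m\lesssim1$ and $\int r^2k(r)\,\mathrm dr\lesssim N\eps^{-5}\sigma^{-4}\asymp\delta^2$. The bound on the mean of $|X|$ follows from \eqref{var2}.

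Next we estimate $m-1$. By the definition of $\sigma^2$,
\begin{equation}\label{m_split}
\sigma^2(m-1)=\sum_{v\in U}h_v(\chi_v-u_v)+\sum_{v\in U}u_v^2(q_v-\theta_v)-\ip{u^2\theta}{\one_A-\theta}.
\end{equation}
Using \eqref{chi} and $|q-\theta|\le|\eta|$, we bound the first two sums by a constant times
\[
\sum_{v\in U}\big(|\hat\eta_v|+\eps^{-2}|\eta_v|\big)+\frac N\eps(\tau+\delta^2)
\ \lesssim\ \sqrt{Nn}\,\big(\|\hat\eta\|+\eps^{-2}\|\eta\|\big)+\sigma^2(\tau+\delta^2).
\]
By \eqref{var2}, the $\nu$-integral of this over $\cG$ is $\O(\sigma\eps^{-2}+\sigma^2\delta)=\O(\sigma^2\delta)$. By \eqref{var},
\begin{equation}\label{third}
\nu\big(|\ip{u^2\theta}{\one_A-\theta}|;\cG\big)\lesssim\sigma/\eps\asymp\eps\delta\sigma^2.
\end{equation}
Hence $\nu(|m-1|;\cG)\lesssim\delta$.

It remains to prove \eqref{stein_eq}. Let $g:\mathbb N\to\R$, and apply \eqref{switch} to $F(A)=e^{-w(v,A)}g(|A|)$. Observe that $\E F(\C(v))=\nu(F\one_{\{v\in A\}})$, and that $\xi_v$ equals $e^{-x_v}$ if $v\in A$ and $-q_v$ otherwise. Multiplying by $u_v$, summing over $v$ and using \eqref{linear}, we obtain
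\begin{equation}\label{master}
\nu\big((\sigma X+Q)\,g(|A|)\big)=\sum_vu_v\,\E\big[e^{-w(v,\C(v))}g(|\C(v)|);\ v\text{ central}\big]+\nu(J),
\end{equation}
where
\begin{equation}\label{J}
J(A)=\sum_{v\in U}h_v\,\E\Big[e^{-w(v,B_v)}\,g(|A|+|B_v|)\,\one_{\{|B_v|<|A|\}}-g(|A|)\Big].
\end{equation}
Given $f$ as in \eqref{stein_eq}, we take $g(j)=f(\frac{j-\mu}\sigma)\phi(j)$. Here $\phi$ is $0$ up to $2\kappa\eps n$, is $1$ from $3\kappa\eps n$ on, and is linear in between. Then $|g|\le1$ and $g$ is $\O(1/\sigma)$-Lipschitz. We now estimate the terms of \eqref{master}.

\medskip
{\bf Left-hand side:} By \eqref{Qbound}, \eqref{var2}, \eqref{bad} and the Cauchy--Schwarz inequality, it equals $\sigma\nu(Xf(X);\cG)+\O(\sigma\delta)$.

{\bf Central vertices:} This term is at most $2\|u\|_\infty\nu(\cL)\lesssim1/\eps\lesssim\sigma\delta$ in absolute value.

{\bf Sets $A\notin\cL$:} Here $J(A)=0$, since $g$ vanishes up to $2\kappa\eps n$.

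{\bf Sets $A\in\cL\setminus\cG$:} For large $A$ we have $\sigma\lesssim|A|$, and also $t\sigma\lesssim n$. So the expression in square brackets in \eqref{J} is $\O(\min\{1,|B_v|/\sigma\})$. Since $B_v\subseteq\C(v)$, its expectation is $\O(\eps)$ by \eqref{bp}. Also $h_v\lesssim|A|/(\eps n)$, and therefore
\begin{equation}\label{Jcrude}
|J(A)|\lesssim|A||U|/n\lesssim\eps N+\sigma|X|,\qquad A\in\cL.
\end{equation}
By \eqref{bad} and \eqref{var2} we get $\nu(|J|;\cL\setminus\cG)\lesssim\eps N\delta^2+\sigma\delta\lesssim\sigma\delta$.

{\bf Sets $A\in\cG$:} Here $\phi=1$ at all the relevant arguments. Removing the exponential factor and the indicator from \eqref{J} changes it by at most a constant times $\sum_{v\in U}(t\chi_v/n+\P[|B_v|\ge\mu/2])$. By \eqref{moments} we conclude that
\begin{equation}\label{Jgood}
J(A)=\sum_{v\in U}h_v\,\E\big[f(X+|B_v|/\sigma)-f(X)\big]+\O\big(\sigma\delta(\eps+\delta)\big).
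\end{equation}
The sum equals $\sigma\int_0^\infty f'(X+r)k(r)\,\mathrm dr$.

\medskip
Dividing \eqref{master} by $\sigma\nu(\cG)$ we obtain \eqref{stein_eq}. This proves Theorem \ref{thm_upper}, given the four lemmas.
\end{proof}

\subsection{Proof of Lemma \ref{lem_basic}}\label{ss_basic}

By \eqref{adm}, every row sum of $W$ is at least $t/(2K)$. We first show that for some $\ell=\ell(K)$ the matrix $M=W/t$ satisfies
\begin{equation}\label{doeblin}
(M+M^2+\dots+M^\ell)_{vy}\gtrsim1/n,\qquad v,y\in V.
\end{equation}
Fix $y$, let $z^{(j)}=n\sum_{i=1}^jM^i\one_{\{y\}}$ and put $a=1/(4K^2)$. The entries of $z^{(1)}$ lie in $[0,K]$ and have average at least $1/(2K)$. So at least $an$ of them are at least $1/(4K)$.

Suppose that $z^{(j)}\ge c_j$ on a set $S$ with $an\le|S|\le(1-a)n$. The numbers $(M\one_S)_v$, $v\notin S$, lie in $[0,K]$ and have sum at least $a^2n/K$. So at least $a^2n/(2K^2)$ of them are at least $a^2/(2K)$. Hence $z^{(j+1)}\ge c_ja^2/(2K)$ on $S$ and at these new vertices. After boundedly many steps we have $|S|>(1-a)n$. Then $M\one_S\ge1/(4K)$ everywhere, and one more step proves \eqref{doeblin}.

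\medskip
{\bf Case I:} Here $s\le Kt\bar\theta\lesssim1$, so $\theta\asymp s$ and $N\asymp n$. Iterating $s=W\theta\gtrsim Ws$ and using \eqref{doeblin}, we get $s\gtrsim\bar s$. Thus $\theta_v\asymp s_v\asymp\bar\theta$ for all $v$. If $\pi$ is the Perron vector of $W$, then
\[
t-1=\frac{\ip\pi{s-\theta}}{\ip\pi\theta}\asymp\bar\theta,
\]
since $s-\theta\asymp\theta^2$. Hence $\theta_v\asymp\eps$.

The vector $b=e^s-1\asymp\eps$ satisfies $WDb=s$, so $b-WDb\asymp\eps^2$. It follows that $WD$ has spectral radius less than $1$ and that $b=\sum_{j\ge0}(WD)^j(b-WDb)\asymp\eps^2u$. Thus $u_v\asymp1/\eps$.

{\bf Case II:} Here $\eps=1$. The constant vector $\frac12$ is a subsolution of $\theta=1-e^{-W\theta}$, so $\theta\ge\frac12$ and $s\ge t/(4K)$. Hence $N\le ne^{-t/(4K)}$. The row sums of $WD$ are at most $Kte^{-t/(4K)}\le\frac12$, so $1\le u\le2$.

\medskip
For \eqref{bp} we use the standard comparison with the branching process in which a particle of type $v$ has a Poisson number, with mean $w_{vy}$, of children of type $y$. The total progeny of a particle of type $v$ stochastically dominates $|\C(v)|$, and it is infinite with probability $\theta_v$. Conditioned on extinction, the process has mean matrix $WD$ and hence mean total progeny $u_v$. So the left-hand side of \eqref{bp} is at most $\theta_vk+u_v$. \qed

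\subsection{Proof of Lemma \ref{lem_apriori}}\label{ss_apriori}

Fix $o\in V$ and write $\C=\C(o)$. Inside an expectation, all functions of $A$ are evaluated at $A=\C$. Let
\[
\zeta=e^x\xi=\one-\one_Ue^x .
\]
By \eqref{mgf} with $|S|\le2$, the variables $\zeta_v$, $v\ne o$, are centred and orthogonal. We pass from $\C$ to $\nu$ using
\begin{equation}\label{root}
\nu(F;\cL)=\sum_o\E\Big[\frac{F(\C(o))}{|\C(o)|};\ \C(o)\in\cL\Big]\lesssim\frac1\eps\max_o\E\big[F(\C(o));\ \C(o)\in\cL\big],\qquad F\ge0.
\end{equation}
In particular, \eqref{bp} gives $\P[\C\in\cL]\lesssim\eps$, and hence $\nu(\cL)\lesssim1$.

\begin{proof}[Proof of \eqref{var} in Case I]
We have $\zeta_v=1$ on $A$ and $|\zeta_v|\lesssim|A|/n$ on $U$. Therefore $\E\ip b\zeta^2\lesssim\E|\C|$ whenever $\|b\|_\infty\le1$.

Let $p^S$ be the vector with entries $\prod_{y\in S}(1-e^{-w_{vy}})\le(Kt/n)^{|S|}$. Then $e^{-x}=\sum_{S\subseteq A}(-1)^{|S|}p^S$, so that $|\ip b\xi|\le\sum_{S\subseteq V}|\ip{bp^S}\zeta|$. Since $\sum_{S\subseteq V}(Kt/n)^{|S|}\le e^{Kt}$, Minkowski's inequality yields
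\begin{equation}\label{xi}
\E\ip b\xi^2\lesssim\E|\C|,\qquad\text{and hence}\qquad\E\|W\xi\|^2\lesssim\E|\C|/n^2 .
\end{equation}

Next we prove the deterministic inequality
\begin{equation}\label{stab}
\frac{|A|}n\,\|\eta\|\lesssim\|W\xi\|,\qquad A\subseteq V.
\end{equation}
Write $\omega=W\xi$, so that $x=Wq+\omega$. Let $r=q/\theta$ and $\psi(a)=a/(1-e^{-a})$, and note that $\psi'\ge\frac12$ on $[0,\infty)$. We have
\[
\theta_vq_v\big(\psi(x_v)-\psi(s_v)\big)=\theta_vx_v-q_vs_v=\sum_yw_{vy}\theta_v\theta_y(r_y-r_v)+\theta_v\omega_v.
\]
Multiply by $r_v-1$ and sum over $v$. By symmetry the double sum becomes $-\frac12\sum_{v,y}w_{vy}\theta_v\theta_y(r_y-r_v)^2\le0$. Since $x$ and $s$ are bounded, we get
\begin{equation}\label{energy}
\sum_vx_v\eta_v^2\lesssim\sum_vq_v\big(\psi(x_v)-\psi(s_v)\big)(q_v-\theta_v)\le\ip\omega{q-\theta}\le n\|\omega\|\|\eta\|.
\end{equation}
Iterating $x\ge cWx-|\omega|$ and using \eqref{smooth}, \eqref{doeblin} and $\bar x\gtrsim|A|/n$, we find that $|A|/n\lesssim x_v+|\omega_v|+\|\omega\|$ for all $v$. Multiply this by $\eta_v^2$ and sum over $v$. Now \eqref{energy} and $\|\eta\|_\infty\lesssim1$ give \eqref{stab}.

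If $|A|\ge C_1\eps n$ with $C_1$ a large constant, then $\|\eta\|\ge\bar x-\bar s\gtrsim|A|/n$. In this case \eqref{stab} gives $|A|^4\lesssim n^4\|W\xi\|^2$. Thus
\[
\E|\C|\le\E\min\{|\C|,C_1\eps n\}+\frac{\E[|\C|^4;\,|\C|\ge C_1\eps n]}{(C_1\eps n)^3}
\stackrel{\eqref{bp},\eqref{xi}}{\lesssim}\eps^2n+\delta^2\,\E|\C|.
\]
As $\delta\le\delta_0$, we obtain $\E|\C|\lesssim\eps^2n$. Now \eqref{root}, \eqref{xi} and \eqref{stab} give
\begin{equation}\label{xi_nu}
\nu\big(\ip b\xi^2;\cL\big)\lesssim\eps n\quad(\|b\|_\infty\le1),\qquad\nu\big(\|\eta\|^2;\cL\big)\lesssim\frac1{\eps n}.
\end{equation}
Since $|\ip b{\one_A-\theta}|\le|\ip b\xi|+n\|\eta\|$ and $\sigma^2\asymp n/\eps$, this proves \eqref{var}.
\end{proof}

\begin{proof}[Proof of \eqref{mass} in Case I]
We follow the idea of \cite[Lemmas 3.1 and 4.2]{rath}. Let $0<\alpha\le\frac12$ and $a=(1-\alpha)\theta$. Expanding the product and using \eqref{mgf}, we see that $\Pi=\prod_{v\ne o}(1-a_v\zeta_v)\ge0$ has mean $1$.

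For $v\notin\C$ we have $1-a_v\zeta_v=1-a_v+a_ve^{x_v}\ge e^{a_vx_v}$. Also $\ip ax=(1-\alpha)\sum_{v\in\C}s_v$. Since the second derivative of $\ln(1-\cdot)$ is at most $-1$, we have $\ln(1-a_v)+(1-\alpha)s_v\ge\alpha a_v\theta_v/2$. Combining these facts,
\[
(1-a_o)\,\Pi\ge\exp\Big(\sum_{v\in\C}a_v\big(\tfrac12\alpha\theta_v-x_v\big)\Big).
\]
As $x_v\le Kt|\C|/n$, there is a constant $c_0>0$ such that
\begin{equation}\label{small}
\E\big[e^{c_0\alpha\eps^2|\C|};\ |\C|\le c_0\alpha\eps n\big]\le1-(1-\alpha)\theta_o.
\end{equation}
Choose $\kappa\le c_0/2$ with $6\kappa\eps n\le\mu$. The case $\alpha=\frac12$ of \eqref{small} gives
\[
\eps^2\,\E[|\C|;\,\C\notin\cL]\lesssim\P[\C\in\cL]\lesssim\eps .
\]
The case $\alpha=\delta$ and Markov's inequality then give
\[
\P[\C\in\cL]\ge(1-\delta)\theta_o-\frac{\E[|\C|;\,\C\notin\cL]}{c_0\delta\eps n}\ge(1-C\delta)\theta_o.
\]
Summing over $o$ we get $\nu(|A|;\cL)\ge(1-C\delta)\mu$. On the other hand $\nu(|A|;\cL)\le\mu\nu(\cL)+C\sigma$ by \eqref{var}. Since $\sigma\lesssim\delta\mu$, the bound \eqref{mass} follows.
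\end{proof}

\begin{proof}[Proof of \eqref{mass} and \eqref{var} in Case II]
Take $\kappa=1/12$. From $\delta_0^{-2}\le N\le ne^{-t/(4K)}$ we see that $n$ is large and $t\le4K\ln n$. Let $j_0=n/t^3$. By \eqref{adm}, the expected number of sets $S$ with $\min\{|S|,n-|S|\}\ge j_0$ and with no edge to $V\setminus S$ is at most
\begin{equation}\label{cuts}
2\sum_{j\ge j_0}(et^3)^je^{-tj/(2K)}\le2\sum_{j\ge j_0}e^{-j}\le n^{-5}.
\end{equation}
If no component is large, then some union of components has size in $[n/3,n/2]$. So \eqref{cuts} implies \eqref{mass}. It also implies that $\nu(\cL\setminus\cL')\le n^{-5}$, where $\cL'=\{A:|U|\le j_0\}$. Thus it suffices to prove \eqref{var} on $\cL'$.

Let $\Gamma$ be the supremum of $\nu(\ip b{\one_A-\theta}^2;\cL')$ over $\|b\|_\infty\le1$. On $\cL'$ we have $\|\eta\|_\infty\le Kt(j_0+N)/n\le1$. We use the identity
\[
\one_A-\theta=D\zeta+\one_U(e^\eta-1).
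\]
For $v\ne o$, \eqref{mgf} gives $\E\zeta_v^2\le e^{(W\one)_v}$, and $(W\one)_v\le s_v+KtN/n\le s_v+1$. Hence $\E\ip b{D\zeta}^2\lesssim N$ by orthogonality. Moreover,
\[
\nu\Big(\Big(\sum_{v\in U}|e^{\eta_v}-1|\Big)^2;\cL'\Big)\le4j_0\sum_v\nu(\eta_v^2;\cL')\le4j_0n\Big(\frac{Kt}n\Big)^2\Gamma=\frac{4K^2}t\,\Gamma .
\]
Using \eqref{root} we get $\Gamma\le CN+8K^2\Gamma/t$. As $t>\Lambda\ge16K^2$, we conclude that $\Gamma\lesssim N\asymp\sigma^2$.
\end{proof}

\begin{proof}[Proof of \eqref{Qbound}]
We have $\|\eta\|_\infty\lesssim1$, except on $\cL\setminus\cL'$ in Case II. That family is negligible, because $Q\lesssim nt$ there. Elsewhere $Q\lesssim\eps^{-1}\sum_v(1-\theta_v)\eta_v^2$. By \eqref{var}, the integral of this is $\O(\eps^{-1}Nt^2\sigma^2/n^2)=\O(\eps^{-2})$.
\end{proof}

\subsection{Proof of Lemma \ref{lem_sub}}\label{ss_sub}

Since $W(\one_Uu)=WDu-\hat\eta$, we have $\tilde u=\one+W(\one_Uu)$. This implies $1\le\tilde u\lesssim1/\eps$, because $t|U|\lesssim n$. It also implies $\tilde u-W_U\tilde u=\one+\gamma\ge\frac12$ on $U$. Counting paths, we get
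\[
\chi\le\sum_{j\ge0}W_U^j\one\le2\tilde u\lesssim1/\eps.
\]
The tree-graph inequalities of \cite{an}, which apply to independent edges with arbitrary probabilities, give $\E|B_v|^j\le C_j\|\chi\|_\infty^{2j-1}$. This proves \eqref{moments}.

As in \cite[Lemma 3.2]{rath}, we now expand \eqref{mgf}, applied to the graph $G[U]$. For $z\ne v$ it states that
\[
T_{vz}=\E\big[e^{w(z,B_v)}-1;\ z\notin B_v\big].
\]
Here $w(z,B_v)\le Kt|B_v|/n\lesssim1$ and $\E\,w(z,B_v)=(TW_U)_{vz}$. So $R=T-I-TW_U$ satisfies, for all $v,z\in U$,
\[
|R_{vz}|\lesssim\frac tn\,\E\big[|B_v|;\ z\in B_v\big]+\frac{t^2}{n^2}\,\E|B_v|^2 .
\]
Note that $\sum_v\E[|B_v|;z\in B_v]=\E|B_z|^2$. Hence by \eqref{moments} both the row and the column sums are $\O(t\eps^{-3}/n)=\O(\delta^2)$, which is \eqref{resolvent}. Applying \eqref{resolvent} to $\tilde u$ gives $T(\one+\gamma)=\tilde u+R\tilde u$, and \eqref{chi} follows. \qed

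\subsection{Proof of Lemma \ref{lem_stein}}\label{ss_stein}

We have $\int_{j\delta}^\infty k\lesssim(1+j)^{-2}$ for $j\ge0$. Fix a constant $j_1$ with $\int_{j_1\delta}^\infty k\le\frac12$. We may assume that $(1+j_1)\delta\le1$.

Given $a\in\R$, apply \eqref{stein_eq} to the function $f$ with $f(a)=0$ and $f'=\one_{[a,\,a+(1+j_1)\delta]}$. On the event $\{a\le X\le a+\delta\}$, the integral in \eqref{stein_eq} is at least $\frac12-|m-1|$, and it is always non-negative. Since $|f|\lesssim\delta$, we get
\begin{equation}\label{conc}
\P[a\le X\le a+\delta]\lesssim\delta .
\end{equation}

Now let $f$ be the bounded solution of $f'(x)-xf(x)=\one_{\{x\le z\}}-\Phi(z)$. It satisfies $|f|\le1$ and $|f'|\le1$, see \cite[Lemma 2.3]{cgs}. Therefore
\[
|f'(X+r)-f'(X)|\le(|X|+1)r+\one_{\{X\le z<X+r\}},\qquad r\ge0.
\]
By \eqref{stein_eq} and $\E|m-1|\lesssim\delta$, we obtain
\[
|\P[X\le z]-\Phi(z)|\lesssim\delta+\E\Big[(|X|+1)\int_0^\infty rk(r)\,\mathrm dr\Big]+\sum_{j\ge0}\frac{\P[j\delta\le z-X<(j+1)\delta]}{(1+j)^2}.
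\]
The inner integral is $\O(\delta)$ by the Cauchy--Schwarz inequality, and the sum is $\O(\delta)$ by \eqref{conc}. \qed

\section{Proof of Theorem \ref{thm_lower}}\label{sec_lower}

Suppose that $d(W)/\min\{1,\delta\}\to0$ along a sequence of $K$-admissible matrices. Since $|\C_{max}|$ is an integer, we have $d(W)\gtrsim\min\{1,1/\sigma\}\asymp\min\{1,\eps^2\delta\}$. Hence $\eps\to0$, and we are in Case I. Since $|\C_{max}|>0$, we have $d(W)\ge\Phi(-\mu/\sigma)$. Hence
\[
\rho:=\sigma/\mu\asymp\delta\to0.
\]
Throughout this section we work along this sequence, so $N\asymp n$ and $\sigma^2\asymp n/\eps$. We will reach a contradiction by computing the terms of order $\rho$ in \eqref{master}.

Let $\cW=\{A:|X|\le1\}\subseteq\cL$. For $A\in\cG$ put $m_2=\sigma^{-3}\sum_{v\in U}h_v\E|B_v|^2$. We write $Y\doteq Y'$ if $\nu(|Y-Y'|;\cW\cap\cG)=o(\delta)$.

\begin{lemma}\label{lem_second}
We have
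\begin{gather}
\nu(\cW\setminus\cG)\lesssim\eps^2\delta^2,\qquad\nu\big(|Q/\sigma-\rho X^2|;\cW\big)=o(\delta),\label{sec1}\\
m\doteq1-\rho X,\qquad m_2\doteq\rho.\label{sec2}
\end{gather}
\end{lemma}

We first deduce Theorem \ref{thm_lower} from this lemma.

\begin{proof}[Proof of Theorem \ref{thm_lower}]
Fix a smooth function $f\ge0$, not identically zero, with support in $[-\frac12,\frac12]$, and scale it so that $|f|,|f'|\le1$. Apply \eqref{master} with $g(j)=f(\frac{j-\mu}\sigma)$. The cutoff $\phi$ equals $1$ on the support of $g$, so \eqref{Jcrude} and \eqref{Jgood} apply.

The contribution of the central vertices is non-negative. So is $J(A)$ for $A\notin\cW$, since $g(|A|)=0$ there. By \eqref{Jcrude} and \eqref{sec1} we have $\nu(|J|;\cW\setminus\cG)\lesssim\eps^3n\delta^2=o(\sigma\delta)$. On $\cG$, Taylor expansion in \eqref{Jgood} and \eqref{moments} give
\[
J/\sigma=mf'(X)+\tfrac12m_2f''(X)+o(\delta).
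\]
Hence Lemma \ref{lem_second} yields
\[
\nu\big((X+\rho X^2)f(X);\cW\big)\ge\nu\big((1-\rho X)f'(X)+\tfrac12\rho f''(X);\cW\big)-o(\delta).
\]
By \eqref{bad} and \eqref{max}, we may replace $\nu$ here by the law of $\C_{max}$, at a cost of $\O(\delta^2)$. Let $X_*=(|\C_{max}|-\mu)/\sigma$ and let $Z$ be standard normal. Since $X_*$ converges to $Z$ in distribution, we obtain
\begin{equation}\label{final}
\begin{split}
\E\big[X_*f(X_*)-f'(X_*)\big]&\ge\rho\,\E\big[-Z^2f(Z)-Zf'(Z)+\tfrac12f''(Z)\big]-o(\delta)\\
&=\frac\rho2\,\E\big[(1-3Z^2)f(Z)\big]-o(\delta).
\end{split}
\end{equation}
The last expectation is a positive constant. On the other hand $\E[Zf(Z)-f'(Z)]=0$, so the left-hand side is at most $d(W)\int|(zf(z)-f'(z))'|\,\mathrm dz=o(\delta)$. This is a contradiction.
\end{proof}

\subsection{Proof of Lemma \ref{lem_second}}

Near criticality, a vector that is almost fixed by $W$ is almost a multiple of $\theta$. More precisely, for every $z\in\R^V$ there is $\beta\in\R$ such that
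\begin{equation}\label{rank1}
\|z-\beta\theta\|_\infty\lesssim\|z-Wz\|_\infty+\eps\|z\|_\infty .
\end{equation}
To see this, consider the stochastic matrix $P_{vy}=w_{vy}\theta_y/s_v$ and the vector $r=z/\theta$. Since $Pr=Wz/s$ and $1/\theta-1/s=\O(1)$, the quantity $\eps\|r-Pr\|_\infty$ is at most a constant times the right-hand side of \eqref{rank1}. By \eqref{doeblin}, all entries of $\frac1\ell\sum_{i=1}^\ell P^i$ are at least $c/n$. So the oscillation of $r$ satisfies $\mathrm{osc}(r)\le(1-c)\,\mathrm{osc}(r)+2\ell\|r-Pr\|_\infty$, and \eqref{rank1} follows.

Taking the inner product of $u=\one+WDu$ with $\theta$ gives $\mu=\ip u{\theta-s(1-\theta)}$. Since $s(1-\theta)=\theta-\theta^2/2+\O(\eps^3)$, we have
\begin{equation}\label{sums}
\ip u{\theta^2}=2\mu(1+\O(\eps)),\qquad\text{and also}\qquad\ip{u^2}\theta=\sigma^2(1+\O(\eps)).
\end{equation}

\begin{proof}[Proof of \eqref{sec1}]
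Let
\[
\Delta=\eps^{-2}\big(\|W\xi\|+\eps\|W(u\xi)\|+|\bar\xi|\big).
\]
By \eqref{xi_nu} we have $\nu(\Delta^2;\cL)\lesssim\delta^2$.

Let $A\in\cW$. Then $x,s\lesssim\eps$, so $q-\theta=\eta(1+\O(\eps))$ coordinatewise. By \eqref{stab} we have $\|\eta\|\lesssim\eps\Delta$. From $\sigma X=\ip\one\xi+\ip\one{q-\theta}$ we then get $\rho|X|\lesssim\Delta$.

The vector $z=W(q-\theta)=\eta-W\xi$ satisfies $z-Wz=W(q-\theta-\eta)+W^2\xi$. By \eqref{smooth} and \eqref{rank1} there is $\beta$ with $\|\eta-\beta\theta\|\lesssim\eps^2\Delta$. Consequently $\sigma X=\beta\mu+\O(n\eps^2\Delta)$, that is, $\beta=\rho X+\O(\eps\Delta)$. Using also $\hat\eta=W(u\xi)+W(u(q-\theta))$, we arrive at
\begin{equation}\label{align}
\|\eta-\rho X\theta\|+\|q-\theta-\rho X\theta\|\lesssim\eps^2\Delta,\qquad\|\hat\eta-\rho XW(u\theta)\|\lesssim\eps\Delta .
\end{equation}
In particular $\tau\lesssim\Delta$ and $\tau\lesssim\delta+\eps\Delta$. The first condition in the definition of $\cG$ holds on $\cW$, so $A\in\cW\setminus\cG$ forces $\Delta\gtrsim1/\eps$. This gives the first claim of \eqref{sec1}. For the second, note that
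\[
Q=\tfrac12(1+\O(\eps))\ip u{\eta^2}\stackrel{\eqref{sums},\eqref{align}}{=}\mu\rho^2X^2+\O(n\eps^2\Delta^2).
\]
Here $\mu\rho^2=\sigma\rho$, and the error term has integral $\O(n\eps^2\delta^2)=\O(\eps\sigma\delta)$.
\end{proof}

\begin{proof}[Proof of \eqref{sec2}]
Let $A\in\cW\cap\cG$. We first show that
\begin{equation}\label{Th}
Th=\frac{m\sigma^2}\mu\,\theta+\O(1)\quad\text{on }U.
\end{equation}
Extend $Th$ by zero to $A$ and put $z=W(Th)$, so that $\|z\|_\infty\lesssim1/\eps$. The transpose of \eqref{resolvent} gives $Th=z+\O(1)$ on $U$. As $|A|\lesssim\eps n$, it follows that $\|z-Wz\|_\infty\lesssim1$. So by \eqref{rank1} we have $Th=\beta\theta+\O(1)$ on $U$, for some $\beta=\O(\eps^{-2})$. Summing over $U$ gives $m\sigma^2=\beta\mu+\O(n)$, and \eqref{Th} follows.

\medskip
{\bf First moment:} We return to \eqref{m_split}. Its last term is negligible by \eqref{third}. We will use the bound $\sum_{v\in A}|a_v|\lesssim\sqrt\eps\,n\|a\|$, valid for any vector $a$. The second term of \eqref{m_split} is
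\[
\sum_{v\in U}u_v^2(q_v-\theta_v)\stackrel{\eqref{sums},\eqref{align}}{=}\sigma^2\big(\rho X+\O(\sqrt\eps\Delta)\big).
\]
By \eqref{chi}, the symmetry of $T$ and \eqref{Th}, the first term is
\[
\sum_{v\in U}h_v(\chi_v-u_v)=-\frac{m\sigma^2}\mu\sum_{v\in U}\theta_v\gamma_v+\O(n\tau+\delta^2\sigma^2).
\]
Since $\ip\theta\gamma=\ip s{\one_U\hat\eta}$ and $Ws=\theta(1+\O(\eps))$, we have
\[
\sum_{v\in U}\theta_v\gamma_v=\ip s{\hat\eta}+\O(\eps^{3/2}n\Delta)
\stackrel{\eqref{align}}{=}\rho X\ip{Ws}{u\theta}+\O(\eps^{3/2}n\Delta)
\stackrel{\eqref{sums}}{=}\mu\big(2\rho X+\O(\sqrt\eps\Delta)\big).
\]
Thus $m-1\doteq\rho X-2\rho Xm$. We already know that $\nu(|m-1|;\cG)\lesssim\delta$, so $m\doteq1-\rho X$.

\medskip
{\bf Second moment:} Fix $v\in U$ and write $B=B_v$. By \eqref{mgf} applied to $G[U]$, the variables $\zeta'_z=1-\one_{\{z\notin B\}}e^{w(z,B)}$, $z\in U\setminus\{v\}$, are orthogonal. They satisfy $\E[(\zeta_z')^2]=T_{vz}+\O(\E|B|^2/n^2)$. Hence $Y=\sum_{z\in U\setminus\{v\}}\tilde u_z\zeta_z'$ has
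\[
\E Y^2=(T\tilde u^2)_v+\O(\eps^{-2}).
\]
Expanding the exponential and using $\tilde u-W_U\tilde u=\one+\gamma$, we also have
\[
Y=\sum_{z\in B}(1+\gamma_z)+\O\Big(\frac1\eps+\frac{|B|^2}{\eps n}\Big).
\]
Put $\varrho=\tau+\sqrt\eps+\delta^2$. By \eqref{moments} we get $\E(Y-|B|)^2\lesssim\eps^{-3}\varrho^2$, and therefore $\E|B|^2=(T\tilde u^2)_v+\O(\eps^{-3}\varrho)$. Multiplying by $h_v$ and summing over $v$, we find
\[
\sigma^3m_2=\sum_{z\in U}\tilde u_z^2(Th)_z+\O(n\eps^{-3}\varrho)
\stackrel{\eqref{Th}}{=}\frac{m\sigma^2}\mu\sum_{z\in U}\tilde u_z^2\theta_z+\O(n\eps^{-3}\varrho).
\]
By \eqref{sums} the last sum is $\sigma^2(1+\O(\varrho))$. Since $n\eps^{-3}\asymp\sigma^3\rho$, we conclude that $m_2=\rho(m+\O(\varrho))\doteq\rho$. This completes the proof of Lemma \ref{lem_second}.
\end{proof}

\end{document}
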